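\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{On the multiplicity of fiber cones of $\m$-primary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fiber cones, mixed multiplicities, superficial sequences,
Cohen-Macaulay fiber cones, Sally ideals.}

\begin{abstract}
Let $I$ be an $\m$-primary ideal in a Cohen-Macaulay local ring $(R,\m)$ of
dimension $d.$ Jayanthan, Puthenpurakal and Verma expressed the multiplicity
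of the fiber cone $F(I)$ in two ways, through $e_{d-1}(\m|I)$ and through
$e(I).$ Both formulas are obtained here from one length identity in dimension
one, without joint reductions or Koszul homology. We also give a direct proof
of their criterion for $F(I)$ to be Cohen-Macaulay when $\ell(I^2/JI)=1.$ In
it, a division of polynomials replaces Rossi's theorem on the depth of the
associated graded ring.
\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this paper is to give a short, self-contained proof of the
main theorem of A.~V.~Jayanthan, T.~J.~Puthenpurakal and J.~K.~Verma
\cite[Theorem 2.9]{jpv}, which computes the multiplicity of the fiber cone
$F(I)=\oplus_{n\geq 0}I^n/\m I^n.$ Throughout, $(R,\m)$ is a Cohen-Macaulay
local ring of dimension $d\geq 1$ with residue field $k,$ and $I$ is an
$\m$-primary ideal. We write $\ell$ for length, $\mu$ for the least number of
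generators, and $\Delta f(n)=f(n)-f(n-1).$ In a function of several variables,
$\Delta$ acts on $n.$

\medskip
\noindent
{\bf Multiplicities and mixed multiplicities:}
The multiplicity of $F(I)$ is the number $f_0(I)=\Delta^{d-1}\mu(I^n),$ where
$n$ is large. Put $BF(s,n)=\ell(R/\m^sI^n).$ P.~B.~Bhattacharya \cite{b}
showed that there are integers $e_{(i,j)}$ such that
$$
BF(s,n)=\sum_{i+j\leq d}e_{(i,j)}\binom{s+i}{i}\binom{n+j}{j}
$$
for all large $s$ and $n.$ The mixed multiplicity $e_{d-1}(\m|I)$ is by
definition $e_{(1,d-1)}.$ The inclusions
$I^{s+n}\subseteq \m^sI^n\subseteq I^n$ show that $e_{(0,d)}$ is the
Hilbert-Samuel multiplicity $e(I).$ Thus, for large $s$ and $n,$
\begin{equation}\label{linear}
\Delta^{d-1}BF(s,n)=e_{d-1}(\m|I)\,s+e(I)\,n+\text{constant}.
\end{equation}

\medskip
\noindent
{\bf Reductions and Sally ideals:}
For a minimal reduction $J$ of $I,$ let $r_J(I)$ be the least $n$ with
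$I^{n+1}=JI^n,$ and let $r(I)$ be the smallest of these numbers. As in
\cite{jpv}, we call $I$ a {\em Sally ideal} if $\ell(I^2/JI)=1$ for its
minimal reductions $J.$ We say that $I$ has {\em minimal}, respectively
{\em almost minimal, mixed multiplicity} if $e_{d-1}(\m|I)-\mu(I)+d-1$ equals
$0,$ respectively $1.$

\medskip
\noindent
{\bf Earlier proofs:}
In \cite{jpv} the multiplicity formulas are proved by induction on $d,$ with
a separate argument for $d=2.$ That proof uses I.~Swanson's theorem that
superficial sequences are joint reductions, D.~Rees's theorem on the
multiplicity of a joint reduction \cite{re}, a two-dimensional length formula
of C.~D'Cruz and Verma \cite{dv}, and the invariance of mixed multiplicities
modulo a superficial element. D'Cruz and A.~Guerrieri \cite[Section 3]{dg}
gave a second proof, for a pair of $\m$-primary ideals, by studying the
homology of a bigraded Koszul-type complex. D.~Q.~Viet
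\cite[Theorem 3.3]{vi} computed the multiplicity of the fiber cone of a good
filtration as a length in a one-dimensional quotient.

The Cohen-Macaulay criterion for Sally ideals is Theorem 3.4 of \cite{jpv}.
Its proof there rests on M.~E.~Rossi's extension \cite{ro} of Sally's
conjecture, which says that the associated graded ring $G(I)$ has depth at
least $d-1.$ It also uses results of \cite{jv} on Hilbert coefficients and on
lifting depth. T.~Cortadellas and S.~Zarzuela \cite[Proposition 4.7]{cz}
reproved the case $d=1.$ L.~Ghezzi, S.~Goto, J.~Hong and W.~V.~Vasconcelos
\cite[Theorem 3.7]{gghv} treated the case $\mu(I)=d+1,$ again by means of the
bound on $\depth G(I).$

\medskip
\noindent
{\bf Main results:}
In Section 2 we prove both multiplicity formulas, for all $d\geq 1$ at once.
Cutting down by superficial elements is classical. It was applied to mixed
multiplicities by J.-J.~Risler and B.~Teissier \cite{te}, and to fiber cones
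in \cite{jpv} and \cite{vi}. The simplification comes from leaving the
exponent $s$ of $\m$ free. In the one-dimensional quotient $S,$ the length
$\ell(K/yK)$ is the same for all ideals $K=\m^sI^nS.$ For $s=0$ it is $f_0(I)$
plus the correction term of \cite{jpv}, and for large $s$ it is one of the two
slopes in \eqref{linear}. The only outside input is the existence of the
Hilbert polynomials that define the multiplicities.

In Section 3 we deduce the Cohen-Macaulay criteria for ideals of minimal and
almost minimal mixed multiplicity. We then prove the criterion for Sally
ideals, with no induction on $d$ and no information on $\depth G(I).$ This
section is not needed for the main theorem. Section 4 contains two examples.
The Gorenstein results of \cite{jpv} are not discussed here.

\section{\bf The two multiplicity formulas}

We use the terminology of \cite{jpv}.

\begin{definition}
Let $I_1,\ldots,I_r$ be ideals. An element $a\in I_1$ is
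{\em Rees-superficial} for $I_1,\ldots,I_r$ if
$$
(a)\cap I_1^{n_1}I_2^{n_2}\cdots I_r^{n_r}=aI_1^{n_1-1}I_2^{n_2}\cdots I_r^{n_r}
$$
whenever $n_1$ is large and $n_2,\ldots,n_r\geq 0.$ A sequence
$a_1,\ldots,a_r$ is {\em Rees-superficial} for $I_1,\ldots,I_r$ if each $a_i$
is Rees-superficial for $I_i,\ldots,I_r$ modulo $(a_1,\ldots,a_{i-1}).$ The
symbol $(I^{[d-1]}|\m^{[1]})$ stands for the list $I,\ldots,I,\m$ with $d-1$
copies of $I.$
\end{definition}

\begin{pro}\label{cut}
Let $a_1,\ldots,a_{d-1}\in I$ be a regular sequence and put
$L_i=(a_1,\ldots,a_i).$ Suppose that each $a_i$ is Rees-superficial for $I,\m$
modulo $L_{i-1}.$ Fix $s\geq 0.$ Then for $0\leq i\leq d-1$ and all large $n,$
\begin{enumerate}
\item[(a)] $\ell\big(R/(L_i+\m^sI^n)\big)=\Delta^iBF(s,n),$
\item[(b)] $L_i\cap \m^sI^n=L_i\m^sI^{n-1}.$
\end{enumerate}
\end{pro}

\begin{proof}
Both statements are trivial for $i=0,$ and we induct on $i.$ Modulo $L_{i-1}$
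the element $a_i$ is regular and Rees-superficial. So for large $n,$
\begin{equation}\label{colon}
(L_{i-1}+\m^sI^n):a_i=L_{i-1}+\m^sI^{n-1}.
\end{equation}
Hence multiplication by $a_i$ embeds $R/(L_{i-1}+\m^sI^{n-1})$ in
$R/(L_{i-1}+\m^sI^n),$ with cokernel $R/(L_i+\m^sI^n).$ This gives (a).

For (b), let $z=z'+a_iw\in\m^sI^n$ with $z'\in L_{i-1}.$ By \eqref{colon} we
may take $w\in\m^sI^{n-1},$ after changing $z'.$ Then
$z'\in L_{i-1}\cap\m^sI^n=L_{i-1}\m^sI^{n-1},$ so $z\in L_i\m^sI^{n-1}.$ The
other inclusion is clear.
\end{proof}

\begin{thm}[{cf. \cite[Theorem 2.9]{jpv}}]\label{main}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ and $I$ an
$\m$-primary ideal. Let $a_1,\ldots,a_{d-1}\in I$ and
$L=(a_1,\ldots,a_{d-1}).$
\begin{enumerate}
\item If $x\in\m$ and $a_1,\ldots,a_{d-1},x$ is a regular sequence that is
Rees-superficial for $(I^{[d-1]}|\m^{[1]}),$ then
$$
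f_0(I)=e_{d-1}(\m|I)-\lim_{n\to\infty}
\ell\left(\frac{\m I^n}{xI^n+L\m I^{n-1}}\right).
$$
\item If $a_d\in I$ and $a_1,\ldots,a_d$ is a regular sequence that is
Rees-superficial for $(I^{[d-1]}|\m^{[1]}),$ then
$$
f_0(I)=e(I)-\lim_{n\to\infty}
\ell\left(\frac{\m I^n}{a_dI^n+L\m I^{n-1}}\right).
$$
This remains true if, modulo $L,$ the last element $a_d$ is Rees-superficial
for $I$ instead of $\m.$
\end{enumerate}
\end{thm}

\begin{proof}
Put $S=R/L,$ and let $y=x$ in (1) and $y=a_d$ in (2). Then $y$ is a
nonzerodivisor on $S,$ and $S/yS$ has finite length. Let $K$ be an ideal of
finite colength in $S.$ Since $yS/yK\cong S/K,$ computing $\ell(S/yK)$ through
$K$ and through $yS$ gives
\begin{equation}\label{key}
\ell(S/yS)=\ell(K/yK).
\end{equation}
We apply this to $K=\m^sI^nS$ for two values of $s.$

Take first $s=0$ and $n$ large. Then
$$
\ell(S/yS)=\ell(I^nS/\m I^nS)+\ell(\m I^nS/yI^nS).
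$$
By Proposition \ref{cut}(a), the first summand is
$\Delta^{d-1}\big(BF(1,n)-BF(0,n)\big)=f_0(I).$ The module in the second is
$\m I^n/(yI^n+L\cap\m I^n).$ So by Proposition \ref{cut}(b),
\begin{equation}\label{general}
\ell(S/yS)=f_0(I)+\ell\left(\frac{\m I^n}{yI^n+L\m I^{n-1}}\right)
\quad\text{for all large } n.
\end{equation}

Now fix a large $s,$ and then take $n$ large. By Proposition \ref{cut}(a) and
\eqref{linear},
$$
\ell(K/\m K)=e_{d-1}(\m|I)\qquad\text{and}\qquad \ell(K/IK)=e(I).
$$
The ideal $yS$ contains all high powers of $\m S$ and of $IS.$ So if $y$ is
Rees-superficial for $\m S,$ then $\m^{s+1}S=y\m^sS,$ and hence $yK=\m K.$
Likewise, if $y$ is Rees-superficial for $IS,$ then $yK=IK.$ Thus $yK=\m K$
in (1). In (2) we have $yK\subseteq IK\subseteq\m K,$ so $yK=IK$ under either
hypothesis. By \eqref{key}, $\ell(S/yS)$ equals $e_{d-1}(\m|I)$ in (1) and
$e(I)$ in (2). Substituting in \eqref{general} completes the proof.
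\end{proof}

\begin{remark}
Equation \eqref{general} holds for every $y\in\m$ that is regular modulo $L.$
Superficiality of the last element serves only to evaluate $\ell(S/yS).$ The
proof also shows that the first hypothesis in (2), which is the one stated in
\cite{jpv}, forces $e(I)=e_{d-1}(\m|I).$ The alternative hypothesis carries no
such restriction, see Example \ref{dvr}.
\end{remark}

\section{\bf The Cohen-Macaulay property}

{\em In this section $k$ is infinite, $J=(x_1,\ldots,x_d)$ is a minimal
reduction of $I,$ $F=F(I)$ and $h=\mu(I)-d.$}

The images $T_1,\ldots,T_d$ of $x_1,\ldots,x_d$ in $F_1$ generate a Noether
normalization $B=k[T_1,\ldots,T_d]$ of $F,$ and $f_0(I)=\rank_BF.$ The least
number of generators of the $B$-module $F$ is
$$
\ell(F/B_+F)=1+h+\sigma,\qquad\text{where}\quad
\sigma=\sum_{n\geq 2}\ell\left(\frac{I^n}{JI^{n-1}+\m I^n}\right).
$$
By Nakayama's lemma, the $n$th term of $\sigma$ is nonzero exactly when
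$n\leq r_J(I).$ The ring $F$ is Cohen-Macaulay if and only if it is free over
$B.$ Hence $f_0(I)\leq 1+h+\sigma,$ and
\begin{equation}\label{cm}
F \text{ is Cohen-Macaulay}\iff f_0(I)=1+h+\sigma.
\end{equation}

The following observation is well known, see \cite[Lemma 2.2]{dv} and
\cite[Remark 2.2]{gghv}.

\begin{lemma}\label{cyclic}
Let $K$ and $D\subseteq KI$ be ideals with $\ell(KI/D)=1.$ Choose $b\in I$ and
$c\in K$ with $bc\notin D.$ Then for all $n\geq 1,$
$$
KI^n=DI^{n-1}+(b^nc)\qquad\text{and}\qquad \m KI^n\subseteq DI^{n-1}.
$$
In particular, $\ell(KI^n/DI^{n-1})\leq 1.$
\end{lemma}

\begin{proof}
We have $KI=D+(bc)$ and $\m KI\subseteq D.$ Multiplying the inclusion by
$I^{n-1}$ gives the second assertion. The first follows by induction from
$KI^{n+1}=DI^n+bcI^n\subseteq DI^n+bKI^n.$
\end{proof}

We first record the consequences of Theorem \ref{main}. The deduction follows
\cite[Propositions 3.1 and 3.2]{jpv}, and part (1) is due to D'Cruz,
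K.~N.~Raghavan and Verma \cite{drv}.

\begin{pro}
Choose $J$ with $r_J(I)=r(I).$
\begin{enumerate}
\item If $I$ has minimal mixed multiplicity, then $F$ is Cohen-Macaulay if and
only if $r(I)\leq 1.$
\item If $I$ has almost minimal mixed multiplicity, then
$e_{d-1}(\m|I)-f_0(I)$ is $0$ or $1.$ When it is $0,$ $F$ is Cohen-Macaulay if
and only if $r(I)=2$ and $\ell(I^2/(JI+\m I^2))=1.$ When it is $1,$ $F$ is
Cohen-Macaulay if and only if $r(I)\leq 1.$
\end{enumerate}
\end{pro}

\begin{proof}
By \cite[Lemma 1.2]{re}, a Rees-superficial element can be chosen outside any
finite set of nonmaximal primes. So a sequence as in Theorem \ref{main}(1)
exists. We saw in the proof of that theorem that
$\ell(R/(L,x))=e_{d-1}(\m|I).$ Put $D=xI+L\m.$ The relations on a regular
sequence are generated by the Koszul relations, so
$(L,x)/D\cong k^{d-1}\oplus R/I.$ Therefore
$$
\delta:=\ell(\m I/D)=e_{d-1}(\m|I)+d-1-\mu(I).
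$$
Thus $\delta=0$ in (1) and $\delta=1$ in (2). By Theorem \ref{main} and Lemma
\ref{cyclic}, the number
$\alpha=e_{d-1}(\m|I)-f_0(I)=\lim\ell(\m I^n/DI^{n-1})$ satisfies
$0\leq\alpha\leq\delta.$ By \eqref{cm}, $F$ is Cohen-Macaulay if and only if
$\sigma=\delta-\alpha.$ Now $\sigma=0$ means $r(I)\leq 1,$ and $\sigma=1$ means
$r(I)=2$ and $\ell(I^2/(JI+\m I^2))=1.$
\end{proof}

We turn to Sally ideals. In the next lemma $F/N$ is, up to a shift, the Sally
module of Vasconcelos, and its torsion-freeness is due to him
\cite[Proposition 2.2]{va}. The filtration $B\subseteq N\subseteq F$ comes from
\cite{cpv} and the proof of \cite[Theorem 3.7]{gghv}. We include the short
argument.

\begin{lemma}\label{sally}
Suppose that $\m I^2=\m JI,$ and put $N=B+BF_1.$ Then $1,$ together with any
lift to $F_1$ of a basis of $F_1/B_1,$ is a $B$-basis of $N.$ The $B$-module
$F/N$ is torsion-free.
\end{lemma}

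\begin{proof}
By induction, $\m I^n=\m IJ^{n-1}$ for $n\geq 1.$ So, with $\fa=J+\m I,$
$$
(N/B)_n=IJ^{n-1}/\fa J^{n-1}\qquad\text{and}\qquad (F/N)_n=I^n/IJ^{n-1}.
$$
As $x_1,\ldots,x_d$ is a regular sequence,
$\oplus_nJ^n/J^{n+1}=(R/J)[T_1,\ldots,T_d].$ Hence
$N/B\cong (I/\fa)\otimes_kB(-1).$ Since $I/\fa=F_1/B_1,$ the first assertion
follows.

For the second it suffices to consider homogeneous elements. Let $z\in I^n,$
and let $f\in R[T_1,\ldots,T_d]$ be a form of degree $m,$ having a unit
coefficient, such that $f(x_1,\ldots,x_d)z\in IJ^{n+m-1}.$ By McCoy's theorem,
$f$ is a nonzerodivisor on the polynomial ring over any quotient of $R.$
Applied to $\oplus_nJ^n/J^{n+1},$ this gives $z\in J^{n-1}.$ Applied to
$\oplus_nJ^n/IJ^n=(R/I)[T_1,\ldots,T_d],$ it then gives $z\in IJ^{n-1}.$
\end{proof}

The next lemma replaces the depth theorem. Characteristic polynomials have
been used to bound reduction numbers by Vasconcelos \cite{va2} and by Rossi
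\cite{ro}. Here we take a quotient of two such polynomials, which lowers the
degree by $h.$

\begin{lemma}\label{division}
Let $B$ be a normal domain, $F$ a module-finite $B$-algebra and $b\in F.$ Let
$N\subseteq F$ be a free submodule with basis $w_1,\ldots,w_h,c.$ Suppose that
$F/N$ is torsion-free and that $bw_j\in N$ for all $j.$ Then $p(b)c\in N$ for
some monic $p\in B[X]$ with $1\leq\deg p\leq\rank_BF-h.$
\end{lemma}

\begin{proof}
Let $Q$ be the fraction field of $B.$ Since $F$ is torsion-free, it embeds in
$Q\otimes_BF.$ Take $\rho\geq 1$ maximal such that
$$
w_1,\ldots,w_h,\ c,\ bc,\ \ldots,\ b^{\rho-1}c
$$
are linearly independent over $Q.$ Then $h+\rho\leq\rank_BF,$ and
$p(b)c=\sum_i\gamma_iw_i$ for some monic $p\in Q[X]$ of degree $\rho$ and some
$\gamma_i\in Q.$ Write $bw_j=\sum_iA_{ij}w_i+\lambda_jc$ with
$A_{ij},\lambda_j\in B.$ The $Q$-span of the displayed elements is stable
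under $b,$ which acts on it by the matrix
$$
\begin{pmatrix} A & \gamma\, e_\rho^{\,t}\\ e_1\lambda & C\end{pmatrix}.
$$
Here $\gamma$ is a column, $\lambda$ is a row, $e_1,\ldots,e_\rho$ are the unit
columns, and $C$ is the companion matrix of $p.$ Let $\chi$ be the
characteristic polynomial of this matrix, and let $q=\det(X-A).$

The Schur complement of the block $X-A$ is $X-C$ with
$\lambda(X-A)^{-1}\gamma$ subtracted from its upper right entry. That entry
carries the constant term of $p,$ so the complement has determinant
$p-\lambda(X-A)^{-1}\gamma.$ Therefore
$$
\chi=qp-\lambda\adj(X-A)\gamma .
$$
The last term has degree less than $h=\deg q.$ So $p$ is the quotient of $\chi$
on division by the monic polynomial $q\in B[X].$ The roots of $\chi$ are
integral over $B,$ because $b$ is. As $B$ is normal, $\chi\in B[X],$ and hence
$p\in B[X].$ Finally, $p(b)c\in F\cap QN=N$ because $F/N$ is torsion-free.
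\end{proof}

\begin{thm}[{cf. \cite[Theorems 3.3 and 3.4]{jpv}}]\label{sallythm}
Suppose that $\ell(I^2/JI)=1,$ and put $r=r_J(I).$ The following conditions
are equivalent:
\begin{enumerate}
\item[(i)] $F(I)$ is Cohen-Macaulay.
\item[(ii)] The Hilbert series of $F(I)$ is
$\big(1+(\mu(I)-d)t+t^2+\cdots+t^r\big)/(1-t)^d.$
\item[(iii)] $\mu(I^2)=\binom{d+1}{2}+d(\mu(I)-d)+1.$
\item[(iv)] $\m I^2=\m JI.$
\item[(v)] $f_0(I)=\mu(I)-d+r.$
\end{enumerate}
\end{thm}

\begin{proof}
Choose $b,c\in I$ with $bc\notin JI,$ and use the same letters for their images
in $F_1.$ By Lemma \ref{cyclic}, $(F/B_+F)_{n+1}$ is spanned by $b^nc$ for all
$n\geq 1.$ So $F/B_+F$ has Hilbert series $1+ht+t^2+\cdots+t^r,$ and
$\sigma=r-1.$

\smallskip
\noindent
(i) $\Rightarrow$ (ii): This holds because $F$ is free over $B.$

\smallskip
\noindent
(ii) $\Rightarrow$ (iii): Compare the coefficients of $t^2.$

\smallskip
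\noindent
(iii) $\Rightarrow$ (iv): We have $\m JI\subseteq\m I^2\subseteq JI,$ and $JI$
can be generated by $\binom{d+1}{2}+dh$ elements. Hence
$\ell(JI/\m JI)\leq\mu(I^2)-1=\ell(JI/\m I^2),$ and so $\m JI=\m I^2.$

\smallskip
\noindent
(iv) $\Rightarrow$ (v): Multiplication by $b$ induces a linear map
$F_1/B_1\to F_2/B_1F_1\cong k$ that is nonzero on $c.$ Let
$w_2,\ldots,w_h\in F_1$ lift a basis of its kernel, and put $w_1=1.$ Then
$bw_j\in N=B+BF_1$ for all $j.$ By Lemma \ref{sally}, $w_1,\ldots,w_h,c$ is a
basis of $N,$ and $F/N$ is torsion-free. Lemma \ref{division} gives a monic
$p\in B[X]$ of degree $\rho,$ with $1\leq\rho\leq f_0(I)-h,$ such that
$p(b)c\in N.$ Since $N_{\rho+1}\subseteq B_+F,$ the component of degree
$\rho+1$ of this relation shows that $b^\rho c\in B_+F.$ Hence $r\leq\rho,$ and
$f_0(I)\geq h+r.$ The reverse inequality holds because
$f_0(I)\leq 1+h+\sigma.$

\smallskip
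\noindent
(v) $\Rightarrow$ (i): Apply \eqref{cm}.
\end{proof}

\begin{remark}
For a Sally ideal the theorem applies to every $J,$ and (i) does not involve
$J.$ So $r$ may also be read as $r(I).$ When $d=1,$ condition (iii) is
$\mu(I^2)=\mu(I)+1.$ The remaining condition in \cite[Theorem 3.3]{jpv}, that
$\mu(I^n)=\mu(I)+n-1$ for $2\leq n\leq r,$ follows from (ii) and implies (iii).
\end{remark}

\section{\bf Examples}

\begin{example}\label{dvr}
Let $R=k[\![t]\!]$ and $I=(t^2).$ No nonzero element of $I$ is Rees-superficial
for $\m,$ but $t^2$ is Rees-superficial for $I.$ So only the alternative
hypothesis of Theorem \ref{main}(2) can be met. It gives
$f_0(I)=e(I)-\ell(\m I^n/t^2I^n)=2-1=1.$
\end{example}

\begin{example}
We illustrate Lemma \ref{division} with the ideal of \cite[Example 6.4]{jpv}.
Let $R=k[\![x,y]\!],$ $I=(x^3,x^2y,y^3)$ and $J=(x^3,y^3).$ Then
$I^2=JI+(x^4y^2),$ $x^4y^2\notin JI$ and $x^4y^2\m\subseteq\m JI.$ So
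$\ell(I^2/JI)=1$ and $\m I^2=\m JI.$ Here $h=1$ and $w_1=1,$ and we may take
$b=c=x^2y.$ In $F$ we have $bw_1=c$ and $b^2c=T_1^2T_2w_1.$ Thus $q=X$ and
$\chi=X^3-T_1^2T_2,$ with quotient $p=X^2.$ Accordingly $r_J(I)=2,$ and $F(I)$
is Cohen-Macaulay of multiplicity $3.$
\end{example}

\end{document}
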